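\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=0.9in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Decay for 3D Vlasov-Poisson]{A short proof of decay for the $3D$ relativistic and non-relativistic Vlasov-Poisson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of X.~Wang's theorem on small solutions of the relativistic and non-relativistic Vlasov-Poisson systems in three dimensions, with the same norm and the same weights. In self-similar variables, the continuity equation bounds the force field uniformly in time up to the top order. One energy estimate and the contraction principle then produce the global solution. We also find how many derivatives of the relativistic density decay sharply under these hypotheses, which corrects the original statement when the regularity index is large.
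\end{abstract}

\maketitle

\section{Introduction}

A collisionless gas moving in its own electrostatic or gravitational field is described by the Vlasov-Poisson system
\begin{equation}\label{vp}
\p_t f+a(v)\cdot\nabla_x f+\mu\nabla_x\phi\cdot\nabla_v f=0,\qquad
\Delta\phi=\rho:=\int_{\R^3}f\,dv,\qquad f|_{t=0}=f_0 .
\end{equation}
Here $x,v\in\R^3$, $\mu=\pm1$, and $\phi$ is the Newtonian potential of $\rho$. The velocity is $a(v)=v$ in the non-relativistic case and $a(v)=\hat v:=v/\sqrt{1+|v|^2}$ in the relativistic case.

Large solutions of the non-relativistic system are global, by Pfaffelmoser \cite{Pf} and Lions-Perthame \cite{LP}. Those of the attractive relativistic system can blow up, by Glassey-Schaeffer \cite{GS}. For small non-relativistic solutions, Bardos-Degond \cite{BD} proved sharp decay of $\rho$ and $\nabla\phi$. Higher derivatives were treated by Hwang-Rendall-Vel\'azquez \cite{HRV} with characteristics, and by Smulevici \cite{Sm} and Duan \cite{Du} with modified vector fields. Wang \cite{Wa} treated both choices of $a(v)$ by a Fourier method. His proof uses dyadic bilinear estimates near the space resonance set, two high order energies with different growth rates, and a low order energy with a correction term.

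Later work on the non-relativistic system has concentrated on modified scattering. Ionescu-Pausader-Wang-Widmayer \cite{IPWW} and Flynn-Ouyang-Pausader-Widmayer \cite{FOPW} gave simple proofs at low regularity, and Bigorgne-Velozo Ruiz \cite{BV} and Bigorgne \cite{Bi26} obtained finer results at high regularity. These papers use other norms and do not cover $a(v)=\hat v$.

Our purpose is to prove Wang's theorem by an elementary argument. For an integer $N_0$, his energy and the profile of $f$ are
\begin{equation}\label{energy}
E(h):=\sum_{|\alpha|+|\beta|\le N_0}\big\|(1+|x|+|v|)^{10N_0-8(|\alpha|+|\beta|)}\p_x^\alpha\p_v^\beta h\big\|_{L^2_{x,v}},
\qquad g(t,x,v):=f(t,x+ta(v),v).
\end{equation}

\begin{theorem}\label{main}
Let $N_0\ge30$ and $\delta\in(0,10^{-9}]$. Put
\[
K:=N_0-3\quad\text{if }a(v)=v,\qquad K:=\Big\lfloor\frac{10N_0-19}{11}\Big\rfloor\quad\text{if }a(v)=\hat v .
\]
If $\epsilon_0$ is small enough in terms of $N_0$ and $\delta$, and $E(f_0)\le\epsilon_0$, then \eqref{vp} has a global classical solution. It is unique among solutions for which $E(g(t))$ is locally bounded. For all $t\in\R$,
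\begin{equation}\label{mainenergy}
E(g(t))\le(1+|t|)^{\delta}\epsilon_0,
\end{equation}
\begin{equation}\label{maindecay}
\sum_{|\alpha|\le K}\Big((1+|t|)^{3+|\alpha|}\|\p_x^\alpha\rho(t)\|_{L^\infty}+(1+|t|)^{2+|\alpha|}\|\p_x^\alpha\nabla\phi(t)\|_{L^\infty}\Big)+(1+|t|)\|\phi(t)\|_{L^\infty}\lesssim\epsilon_0 .
\end{equation}
\end{theorem}

\begin{remark}\label{compare}
Theorem 1.1 of \cite{Wa} asserts global existence, \eqref{mainenergy}, and decay for $|\alpha|\le N_0-6$, for ``some large'' $N_0\ge30$. We have $K\ge N_0-6$ for every $N_0\geq 30$ in the non-relativistic case, and for $30\le N_0\le47$ in the relativistic case. Our statement departs from the printed one in two places. In both the printed version is false, as we prove in Subsection \ref{optimal}.

(i) The rate $(1+|t|)^{-2-|\alpha|}$ is printed in \cite{Wa} for $\p_x^\alpha\phi$. This is a misprint for $\p_x^\alpha\nabla\phi$.

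(ii) In the relativistic case with $N_0\ge48$, existence and \eqref{mainenergy} hold, but \eqref{maindecay} fails for $|\alpha|=K+1\le N_0-6$. The reason is that the least eigenvalue of $\nabla_v\hat v$ is $(1+|v|^2)^{-3/2}$, so each derivative of $\rho$ costs three powers of $|v|$.
\end{remark}

\begin{remark}\label{scatter}
The average $\int f(t,x,v)\,dx$ converges uniformly in $v$ as $t\to\pm\infty$. This is the scattering property in \cite[Remark 1.1]{Wa}. It is also proved in Subsection \ref{optimal}.
\end{remark}

The proof rests on two inequalities for the profile and the rescaled field $F(t,z)=(1+t)^2\nabla\phi(t,(1+t)z)$:
\begin{equation}\label{scheme}
\frac{d}{dt}E(g)\lesssim\frac{\|F\|\,E(g)}{1+t},\qquad \|\p_tF\|\lesssim\frac{E(g)}{(1+t)^2}.
\end{equation}
The first is the usual energy estimate for a transport equation. The second is the continuity equation, which expresses $\p_tF$ as an operator of order zero applied to a current. No derivative is lost, so the same norm of $F$ appears in both, and they close without any auxiliary energy. In the non-relativistic case this norm is that of $H^{N_0}$. In the relativistic case the high derivatives carry powers of the distance to the light cone.

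The closest earlier idea is due to Flynn-Ouyang-Pausader-Widmayer \cite{FOPW}, who use the continuity equation in pseudo-conformal variables to control the non-relativistic field and its first derivatives in $L^\infty$. A continuity equation for the rescaled density is also used by Huang-Xie \cite{HX} for Riesz potentials, and the role of elliptic regularity at the top order is stressed in \cite{Bi26}. Changing variables in velocity averages is classical \cite{BD,IPWW}, as is iterating on the field \cite{BD}. The distance to the cone is the usual weight of Klainerman's method \cite{Kl}, and trading it against weights in $(x,v)$ is familiar from the Vlasov-Maxwell system, see e.g.\ \cite{Bi22}. What we add is the closed system \eqref{scheme} at the top order, with a norm for $F$ that fits the weights in \eqref{energy}.

\section{Preliminaries and proof of the main theorem}

\subsection{Preliminaries}
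Since $f(-t,x,-v)$ also solves \eqref{vp}, we only consider $t\ge0$. We write
\[
N=N_0,\qquad \tau=1+t,\qquad \omega=1+|x|+|v|,\qquad m_j=10N-8j,\qquad s_+=\max\{s,0\}.
\]
Implicit constants depend only on $N$, and $\nabla^jh$ is the collection of derivatives of order $j$ in all the variables of $h$ other than time. Decreasing $\delta$ strengthens the theorem, so we assume $\delta\le1/(24N)$.

We use two forms of Sobolev's inequality. On a ball $B(p,r)\subset\R^3$,
\begin{equation}\label{sob3}
|u(p)|\lesssim\sum_{i\le2}r^{i-3/2}\|\nabla^iu\|_{L^2(B(p,r))}.
\end{equation}
The embedding $H^4\subset L^\infty$ on unit balls of $\R^6$ gives
\begin{equation}\label{sob6}
|\nabla^jh|\lesssim\omega^{-m_{j+4}}E(h),\qquad j\le N-4 .
\end{equation}

The rescaled position and the rescaled velocity average are
\[
Z(t,x,v):=\frac{x+ta(v)}{\tau},\qquad (\cR_th)(z):=\tau^3\int_{\R^3}h(\tau z-ta(v),v)\,dv .
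\]
Thus $\cR_tg(t)(z)=\tau^3\rho(t,\tau z)$, and for any function $\varphi(z)$,
\begin{equation}\label{push}
\varphi\,\cR_th=\cR_t\big(\varphi(Z)h\big),\qquad \int\cR_th\,dz=\iint h\,dx\,dv .
\end{equation}

To treat the two cases together, set
\[
\gamma:=\sqrt{1+|v|^2},\quad d(t,z):=\tau^{-1}+(1-|z|)_+\quad\text{if }a(v)=\hat v;\qquad\quad \gamma:=1,\quad d:=1\quad\text{if }a(v)=v,
\]
and let $\lambda:=\min\{\tau,\gamma^3\}$. The weight $d$ is non-increasing in $t$ and $1$-Lipschitz in $z$, and $\tau^{-1}\le d\le2$. Moreover,
\begin{equation}\label{dbound}
\omega^{-3}\lesssim d(t,Z)\lesssim\omega/\lambda .
\end{equation}
This is trivial if $a(v)=v$. Otherwise $|Z-\hat v|\le\omega/\tau$ and $\frac12\gamma^{-2}\le1-|\hat v|\le\gamma^{-2}$. Hence $\frac12\gamma^{-2}\le\omega\, d(t,Z)$ and $d(t,Z)\le\gamma^{-2}+2\omega/\tau$, which give \eqref{dbound}.

Fields are measured in the norm
\[
\|F\|_{X_t}:=\sum_{k\le N}\big\|d(t,\cdot)^{(k-7)_+}\nabla^kF\big\|_{L^2(\R^3)} .
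\]
It is non-increasing in $t$, and it controls the $H^7$ norm, hence the $W^{5,\infty}$ norm. For each fixed $t$ it is equivalent to the $H^N$ norm.

\subsection{Proof of the main theorem: a fixed point argument}
Write $\nabla\phi(t,x)=\tau^{-2}F(t,x/\tau)$, and let $Da$ be the Jacobian matrix of $a$, which is symmetric and positive. The Vlasov equation becomes
\begin{equation}\label{profile}
\p_tg+W\cdot\nabla_{x,v}g=0,\qquad W:=\mu\tau^{-2}\big(-t\,Da(v)F(t,Z),\ F(t,Z)\big),\qquad g(0)=f_0,
\end{equation}
and the Poisson equation becomes $F=\nabla\Delta^{-1}\cR_tg$. For any $F$, direct differentiation gives
\begin{equation}\label{identities}
\nabla_{x,v}\cdot W=0,\qquad (\p_t+W\cdot\nabla_{x,v})Z=\p_tZ=\tau^{-2}(a(v)-x).
\end{equation}

Let $\epsilon_1:=\epsilon_0^{1/2}$ and
\[
\cB:=\Big\{F\in C\big([0,\infty);L^2(\R^3;\R^3)\big):\ \sup_t\|F(t)\|_{X_t}\le\epsilon_1\Big\},\qquad
\dist(F,F'):=\sup_t\|F(t)-F'(t)\|_{L^2}.
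\]
This metric space is complete, by weak lower semicontinuity of the norms. By interpolation, each $F\in\cB$ is continuous in time with values in $H^6\subset C^1_b$. So $W$ has a global volume preserving $C^1$ flow, and the linear equation \eqref{profile} has a unique $C^1$ solution $g_F$. Define
\[
R_F(t):=\cR_tg_F(t),\qquad \Phi(F):=\nabla\Delta^{-1}R_F .
\]
The following two propositions hold for small $\epsilon_0$. They are proved in Subsections \ref{proofA} and \ref{proofB}.

\begin{proposition}\label{propA}
For $F,F'\in\cB$ and $t\ge0$,
\begin{equation}\label{A}
E(g_F(t))\le\tau^\delta\epsilon_0,\qquad \|\omega^6(g_F-g_{F'})(t)\|_{L^2}\lesssim\epsilon_0\tau^{1/2}\dist(F,F').
\end{equation}
\end{proposition}

\begin{proposition}\label{propB}
For $F,F'\in\cB$, the field $\Phi(F)$ is continuous in time with values in $L^2$, and
\begin{equation}\label{B1}
\sup_t\|\Phi(F)(t)\|_{X_t}\lesssim\epsilon_0,\qquad \dist(\Phi(F),\Phi(F'))\lesssim\epsilon_0\dist(F,F'),
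\end{equation}
\begin{equation}\label{B2}
\sup_t\|\nabla^kR_F(t)\|_{L^\infty}\lesssim\epsilon_0\qquad\text{for }k\le K .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{B1}, $\Phi$ is a contraction of $\cB$. Its fixed point $F$ gives a global solution of \eqref{vp} with profile $g_F$, and \eqref{mainenergy} is the first bound in \eqref{A}. Uniqueness is checked at the end of Subsection \ref{proofA}.

Let $\psi:=\Delta^{-1}R_F$. Since $\|R_F\|_{L^1}\le\|g_F\|_{L^1}=\|f_0\|_{L^1}$, we have $\|\psi\|_{L^\infty}\lesssim\|R_F\|_{L^1}+\|R_F\|_{L^\infty}\lesssim\epsilon_0$. Apply the gradient estimate for Poisson's equation, $\|\nabla u\|_{L^\infty}\lesssim\|u\|_{L^\infty}+\|\Delta u\|_{L^\infty}$ (see \cite[Theorem 3.9]{GT}), to $u=\p^\alpha\psi$. By \eqref{B2} and induction on $|\alpha|$, it gives $\|\p^\alpha\nabla\psi\|_{L^\infty}\lesssim\epsilon_0$ for $|\alpha|\le K$. Now \eqref{maindecay} follows, because $\rho(t,x)=\tau^{-3}R_F(t,x/\tau)$ and $\phi(t,x)=\tau^{-1}\psi(t,x/\tau)$.
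\end{proof}

\section{Proof of the key propositions}

\subsection{Toolkit: three linear estimates}
All three estimates are uniform in $t\ge0$. By density we may assume $h\in C_c^\infty(\R^6)$ in the proofs.

We begin with two formulas for $\cR_t$, both involving the matrix $b(t,v):=\tau(I+tDa(v))^{-1}$. If $a(v)=v$, then $b=I$. If $a(v)=\hat v$, then $Da=\gamma^{-1}(I-\hat v\otimes\hat v)$ and
\[
b=\frac{\tau\gamma}{\gamma+t}\,I+\frac{\tau\gamma^3}{\gamma^3+t}\cdot\frac{t}{\gamma+t}\,\hat v\otimes\hat v,
\qquad\text{with eigenvalues}\quad \frac{\tau\gamma}{\gamma+t},\quad\frac{\tau\gamma}{\gamma+t},\quad\frac{\tau\gamma^3}{\gamma^3+t}.
\]
Each of the three scalar fractions $q$ in the formula for $b$ satisfies $|\p_v^\beta q|\lesssim q$, and all derivatives of $\hat v$ are bounded. Hence, in both cases,
\begin{equation}\label{bbound}
|\p_v^\beta b|\lesssim\lambda\quad(|\beta|\le N),\qquad \det b\le\gamma^5 .
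\end{equation}

The map $v\mapsto v+ta(v)$ is a diffeomorphism of $\R^3$, since its Jacobian matrix is symmetric and at least $I$. For fixed $z$ we may therefore replace $v$ by $y:=\tau z-v-ta(v)$ in the definition of $\cR_t$. This gives the first formula,
\begin{equation}\label{change}
\cR_th(z)=\int_{\R^3}h(y+v,v)\det b(t,v)\,dy,\qquad v=v(t,y,z).
\end{equation}
At the point $(x,v)=(y+v,v)$ we have $Z=z$ and $\omega\ge1+|y|$.

Integration by parts in $v$ shows that $\cR_t(\nabla_vh)=\cR_t(tDa\,\nabla_xh)$ for every $h$. Apply this to the products $b_{ij}h$ and use $b(I+tDa)=\tau I$. We obtain the second formula,
\[
\sum_j\cR_t\big((\p_{x_j}+\p_{v_j})(b_{ij}h)\big)=\tau\cR_t(\p_{x_i}h)=\p_{z_i}\cR_th .
\]
Iterating it and using \eqref{bbound}, we find
\begin{equation}\label{deriv}
|\nabla^k\cR_th|\lesssim\sum_{j\le k}\cR_t\big(\lambda^k|\nabla^jh|\big),\qquad k\le N .
\end{equation}

\begin{lemma}\label{L2}
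For functions $h(x,v)$ and $\varphi(z)$,
\begin{equation}\label{L2a}
\|\cR_th\|_{L^2}\lesssim\|\omega^5h\|_{L^2},\qquad \|\omega^{-5}\varphi(Z)\|_{L^2_{x,v}}\lesssim\|\varphi\|_{L^2},
\end{equation}
\begin{equation}\label{L2b}
\|\cR_th\|_{X_t}\lesssim\sum_{j\le N}\|\omega^{N+19}\nabla^jh\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bbound} and \eqref{change}, $\cR_t(\omega^{-10})\le\int(1+|y|)^{-5}dy\lesssim1$. By \eqref{push} it follows that
\[
\iint\omega^{-10}|\varphi(Z)|^2\,dx\,dv=\int|\varphi|^2\,\cR_t(\omega^{-10})\,dz\lesssim\|\varphi\|_{L^2}^2 .
\]
This is the second bound in \eqref{L2a}, and the first is its dual. Next, \eqref{dbound} and $\lambda\le\omega^3$ give $d(t,Z)^{(k-7)_+}\lambda^k\lesssim\omega^{(k-7)_++21}\le\omega^{N+14}$ for $k\le N$. So \eqref{L2b} follows from \eqref{deriv}, \eqref{push} and \eqref{L2a}.
\end{proof}

The next lemma is the only place where the relativistic value of $K$ matters. Note that $K\le N-3$ in both cases.

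\begin{lemma}\label{Linfty}
For $k\le K$ we have $|\nabla^k\cR_th(z)|\lesssim d(t,z)^{1/12}E(h)$.
\end{lemma}

\begin{proof}
Let $H(y):=\sum_{j\le N}\|(\omega^{m_j}\nabla^jh)(y+v,v)\|_{L^2_v}$, so that $\|H\|_{L^2}\lesssim E(h)$. Fix $y$ and apply \eqref{sob3} to $v\mapsto(\nabla^jh)(y+v,v)$, with radius $r=\omega^{-8}$ evaluated at the center. On such a ball $\omega$ varies by a bounded factor, and $r^{i-3/2}\omega^{-m_{j+i}}=\omega^{12-m_j}$. Hence
\[
|\nabla^jh|(y+v,v)\lesssim\omega^{12-m_k}H(y),\qquad j\le k .
\]
By \eqref{bbound}, \eqref{change} and \eqref{deriv},
\[
|\nabla^k\cR_th(z)|\lesssim\int\gamma^{3k+5}\omega^{12-m_k}H(y)\,dy\le\int\omega^{-2}H(y)\,dy .
\]
The last step is clear if $\gamma=1$, and in the relativistic case it follows from $11k+19\le10N$. Finally, $\omega^{-2}\lesssim d(t,z)^{1/12}(1+|y|)^{-7/4}$ by \eqref{dbound}, and $(1+|y|)^{-7/4}\in L^2(\R^3)$.
\end{proof}

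The last lemma is Caccioppoli's inequality.

\begin{lemma}\label{elliptic}
For a vector field $J\in H^N$ we have $\|\nabla\Delta^{-1}\nabla\cdot J\|_{X_t}\lesssim\|J\|_{X_t}$.
\end{lemma}

\begin{proof}
Let $G:=\nabla\Delta^{-1}\nabla\cdot J$. By Plancherel's theorem $G\in H^N$, and the derivatives of order at most $7$ obey the claimed bound. Let $|\alpha|=7+p\le N$ with $p\ge1$. Since $G$ is a gradient, $\p^\alpha G=\nabla u$, where $u$ is a component of $\nabla^{6+p}G$. Test the equation $\nabla\cdot(\nabla u-\p^\alpha J)=0$ against $d^{2p}u\in H^1$:
\[
\int d^{2p}|\nabla u|^2=\int d^{2p}\nabla u\cdot\p^\alpha J+2p\int d^{2p-1}u\,\nabla d\cdot(\p^\alpha J-\nabla u).
\]
As $|\nabla d|\le1$, this gives $\|d^p\p^\alpha G\|_{L^2}\lesssim\|d^p\p^\alpha J\|_{L^2}+\|d^{p-1}\nabla^{6+p}G\|_{L^2}$. The lemma follows by induction on $p$.
\end{proof}

\subsection{Proof of Proposition \ref{propA}}\label{proofA}
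Write $g=g_F$.

\smallskip
\noindent\textbf{Step 1: The energy estimate.}
Suppose first that $F$ is smooth in $z$ and $f_0\in C_c^\infty$, so that $g(t)\in C_c^\infty$. The derivatives of $a$ and $Z$ of positive order in $(x,v)$ are bounded uniformly in $t$. Therefore
\[
|\nabla^jW|\lesssim\tau^{-1}\sum_{i\le j}|(\nabla^iF)(t,Z)| .
\]
Commute \eqref{profile} with $\omega^{m_k}\p_{x,v}^\beta$, where $|\beta|=k\le N$. Since $W$ is divergence free and $|\nabla\omega|\lesssim1$,
\[
\frac d{dt}\|\omega^{m_k}\p^\beta g\|_{L^2}\lesssim\tau^{-1}\|F\|_{L^\infty}E(g)+\tau^{-1}\sum_{1\le j\le k}\ \sum_{i\le j}\big\|\omega^{m_k}\,|(\nabla^iF)(t,Z)|\,|\nabla^{k-j+1}g|\big\|_{L^2}.
\]
If $j\le5$, the norm in the sum is at most $C\|F\|_{W^{5,\infty}}E(g)$, because $m_k\le m_{k-j+1}$. If $j\ge6$, then $8(j-5)\ge5+3(i-7)_+$, so \eqref{sob6} and \eqref{dbound} give
\[
\omega^{m_k}|\nabla^{k-j+1}g|\lesssim\omega^{-8(j-5)}E(g)\lesssim\omega^{-5}\,d(t,Z)^{(i-7)_+}E(g).
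\]
By the second bound in \eqref{L2a}, the norm in the sum is then at most $C\|F\|_{X_t}E(g)$. Altogether,
\[
\frac d{dt}E(g)\le C\tau^{-1}\|F\|_{X_t}E(g),\qquad\text{and so}\qquad E(g(t))\le\tau^{C\epsilon_1}E(f_0).
\]

For general $F$ and $f_0$, fix $T$, approximate $f_0$ by $C_c^\infty$ functions in the norm $E$, and mollify $F$ in $z$ at scales below $1/(2+2T)$. For $t\le T$, the weight $d$ varies by a bounded factor on these scales, so the mollified fields have $X_t$ norm $O(\epsilon_1)$. The flows converge, and the bound passes to the limit by weak lower semicontinuity. Taking $C\epsilon_1\le\delta$ proves the first part of \eqref{A}.

\smallskip
\noindent\textbf{Step 2: Differences.}
Let $g'$ and $W'$ correspond to $F'$. Then $u:=g-g'$ solves $(\p_t+W\cdot\nabla)u=(W'-W)\cdot\nabla g'$ with $u(0)=0$. We have $|\nabla g'|\lesssim\omega^{-11}E(g')$ by \eqref{sob6}, so \eqref{L2a} gives
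\begin{equation}\label{diff}
\frac d{dt}\|\omega^6u\|_{L^2}\lesssim\tau^{-1}\Big(\|F\|_{L^\infty}\|\omega^6u\|_{L^2}+E(g')\|F-F'\|_{L^2}\Big).
\end{equation}
By Step 1 and Gronwall's lemma, $\|\omega^6u\|_{L^2}\lesssim\epsilon_0\tau^\delta(\log\tau)\dist(F,F')$. This proves the second part of \eqref{A}.\qed

\smallskip
The same inequality gives the uniqueness in Theorem \ref{main}. Let $g$ and $g'$ be the profiles of two solutions of \eqref{vp} with the same data and locally bounded energy. By Lemma \ref{L2}, their fields are bounded locally in time, and $\|F-F'\|_{L^2}\lesssim\|\cR_tu\|_{L^1}+\|\cR_tu\|_{L^2}\lesssim\|\omega^6u\|_{L^2}$. Hence \eqref{diff} forces $u=0$.

\subsection{Proof of Proposition \ref{propB}}\label{proofB}
Write $g=g_F$ and $R=R_F$.

\smallskip
\noindent\textbf{Step 1: The continuity equation.}
Let $\varphi(z)$ be a test function. By \eqref{push}, \eqref{profile} and \eqref{identities},
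\[
\frac d{dt}\int\varphi R\,dz=\frac d{dt}\iint\varphi(Z)\,g\,dx\,dv=\tau^{-2}\iint(\nabla\varphi)(Z)\cdot(a(v)-x)\,g\,dx\,dv .
\]
In other words,
\begin{equation}\label{cont}
\p_tR=\tau^{-2}\nabla\cdot J,\qquad J:=\cR_t\big((x-a(v))g\big).
\end{equation}
Since $N+20\le2N=m_N$, the bounds \eqref{L2b} and \eqref{A} give
\begin{equation}\label{Jbound}
\|J(t)\|_{X_t}\lesssim E(g(t))\le\epsilon_0\tau^\delta .
\end{equation}
In particular, the time integral of \eqref{cont} is an identity in $H^{N-1}\subset C_b^{N-3}$.

\smallskip
\noindent\textbf{Step 2: The field.}
By \eqref{cont},
\begin{equation}\label{ampere}
\Phi(F)(t)=\nabla\Delta^{-1}R(0)+\int_0^t(1+s)^{-2}\,\nabla\Delta^{-1}\nabla\cdot J(s)\,ds ,
\end{equation}
which is continuous in $t$ with values in $L^2$. The first term does not depend on $F$. As $|\xi|^{-1}\in L^2_{\rm loc}(\R^3)$, its $H^N$ norm is at most $C(\|R(0)\|_{L^1}+\|R(0)\|_{H^N})\lesssim\epsilon_0$, by \eqref{L2b} at $t=0$. For the integral we use $\|\cdot\|_{X_t}\le\|\cdot\|_{X_s}$, Lemma \ref{elliptic} and \eqref{Jbound}. Thus
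\[
\|\Phi(F)(t)\|_{X_t}\lesssim\epsilon_0+\epsilon_0\int_0^\infty(1+s)^{\delta-2}\,ds\lesssim\epsilon_0 .
\]
Similarly, \eqref{ampere}, \eqref{L2a} and \eqref{A} give
\[
\dist(\Phi(F),\Phi(F'))\lesssim\int_0^\infty(1+s)^{-2}\|\omega^6(g_F-g_{F'})(s)\|_{L^2}\,ds\lesssim\epsilon_0\dist(F,F').
\]
This proves \eqref{B1}.

\smallskip
\noindent\textbf{Step 3: The density.}
For $k\le K$ we have the two bounds
\begin{equation}\label{two}
|\nabla^kR|\lesssim\epsilon_0\,\tau^\delta d^{1/12},\qquad |\p_t\nabla^kR|\lesssim\epsilon_0\,\tau^{\delta-2}d^{-N}.
\end{equation}
The first is Lemma \ref{Linfty}. The second follows from \eqref{cont} and \eqref{Jbound}, by applying \eqref{sob3} to $\nabla^{k+1}J$ on the ball of radius $d(t,z)/2$ about $z$. On this ball $d$ varies by a bounded factor.

Fix $(t,z)$, and let $s$ be the largest number in $[0,t]$ with $d(s,z)\le2(1+s)^{-1/(2N)}$. It exists because $d(0,z)\le2$. On $(s,t]$ we have $d(\sigma,z)^{-N}\le(1+\sigma)^{1/2}$. Use the first bound in \eqref{two} at time $s$ and the second on $(s,t]$:
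\[
|\nabla^kR(t,z)|\lesssim\epsilon_0(1+s)^{\delta-1/(24N)}+\epsilon_0\int_s^t(1+\sigma)^{\delta-3/2}\,d\sigma\lesssim\epsilon_0 .
\]
This proves \eqref{B2}, and the proof of Theorem \ref{main} is complete.\qed

\subsection{Proof of the remarks}\label{optimal}
Nothing in this subsection is needed for Theorem \ref{main}. We write $R(t,z)=\tau^3\rho(t,\tau z)$ as before.

\begin{proof}[Proof of Remark \ref{compare}]
(i) Let $0\le f_0\in C_c^\infty$ be small and nonzero. The force is integrable in time, so $v$ stays bounded on the support of $f$, and $R(t)$ is supported in a fixed ball. Since $\int R\,dz=\iint f_0>0$, we get $\|\Delta\phi(t)\|_{L^\infty}\ge c\tau^{-3}$ for some $c>0$. Hence $\nabla^2\phi$ is not $O(\tau^{-4})$.

(ii) Let $a(v)=\hat v$, $N\ge48$ and $k=K+1$. Then $k\le N-6$ and $11k+18\ge10N$. Fix a small $\epsilon_0$ and a nonzero $\chi\ge0$ in $C_c^\infty(B(0,1))$. For large $\Lambda$, take
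\[
f_0=c\,\epsilon_0\,\Lambda^{21/2-10N}\chi(x/\Lambda)\,\chi\big(\Lambda^8(v-\Lambda e_1)\big).
\]
On its support $\omega\sim\Lambda$, and each derivative costs at most $\Lambda^8$. So $E(f_0)\le\epsilon_0$ for a suitable $c>0$ independent of $\Lambda$. The mass of $f_0$ is comparable to $\epsilon_0\Lambda^{-21/2-10N}$.

The energy of $f_0$ with $N-1$ in place of $N$ is at most $\epsilon_0\Lambda^{-10}$. Theorem \ref{main} with this index, together with uniqueness, gives $|\nabla\phi|\lesssim\Lambda^{-10}\tau^{-2}$. Therefore $v$ stays in $B(\Lambda e_1,2\Lambda^{-8})$ on the support of $f$. In this ball $|\nabla\hat v_1|\lesssim\Lambda^{-3}$ and $|\nabla\hat v|\lesssim\Lambda^{-1}$, so $\hat v$ stays in a box with sides $C\Lambda^{-11}$, $C\Lambda^{-9}$, $C\Lambda^{-9}$. For large $t$, $R(t)$ is supported in the concentric box of twice the size. Taylor's formula in $z_1$ now gives
\[
\epsilon_0\Lambda^{-21/2-10N}\lesssim\int R\,dz\lesssim\Lambda^{-29}\|R(t)\|_{L^\infty}\lesssim\Lambda^{-29-11k}\|\p_{z_1}^kR(t)\|_{L^\infty}.
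\]
Hence $\tau^{3+k}\|\p_{x_1}^k\rho(t)\|_{L^\infty}\gtrsim\epsilon_0\Lambda^{11k+37/2-10N}\ge\epsilon_0\Lambda^{1/2}$ for large $t$. Since $\Lambda$ is arbitrarily large, no constant makes \eqref{maindecay} true for $|\alpha|=k$.
\end{proof}

\begin{proof}[Proof of Remark \ref{scatter}]
By \eqref{profile} and \eqref{identities},
\[
\p_t\int f\,dx=\p_t\int g\,dx=-\mu\tau^{-2}\,\nabla_v\cdot\int F(t,Z)\,g\,dx .
\]
By \eqref{sob6} and \eqref{mainenergy}, the right side is $O(\tau^{\delta-2})$ uniformly in $v$, which is integrable in time.
\end{proof}

\end{document}
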